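\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[letterpaper,margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\stmod}[1]{\mathsf{stmod}(#1)}
\newcommand{\thick}[1]{\mathsf{Thick}\langle #1\rangle}
\newcommand{\smd}[1]{\langle #1\rangle}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
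\newcommand{\gl}{\mathrm{gl}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\dfn}[1]{\textbf{\boldmath #1}}

\begin{document}

\title{Ghost lengths and an effective thick subcategory theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study ghost lengths in the stable module category of a finite group $G$ with respect to an arbitrary test module $M$, taken together with its tensor products with the simple modules. We determine the ghost length of every module $N$, up to a constant factor depending only on $kG$, by comparing the elementary divisors of $M$ and $N$ along arcs of cyclic shifted subgroups. We then prove an effective form of the thick subcategory theorem of Benson, Carlson and Rickard: if the variety of $N$ is contained in that of $M$, then $N$ is built from the test modules in at most $c\dim N$ steps, where $c$ is independent of $M$ and $N$. Linear growth is attained for every group of $p$-rank at least two.
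\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the number of steps needed to build one modular representation from another. Let $G$ be a finite group and let $k$ be a field of characteristic $p$ dividing $|G|$. We work in the stable category $\stmod{kG}$ of finitely generated $kG$-modules. Given a set $\bP$ of test modules, a map $f$ is a \dfn{$\bP$-ghost} if $\sHom(\Omega^iP,f)=0$ for all $P\in\bP$ and $i\in\Z$. The generating hypothesis for $\bP$, modelled on Freyd's conjecture~\cite{Freyd}, says that every $\bP$-ghost in $\thick\bP$ is zero. It rarely holds. Christensen and Wang~\cite{CW2} measure its failure at a module $N\in\thick\bP$ by the \dfn{Freyd length}, the least $n$ such that every composite of $n$ $\bP$-ghosts in $\thick\bP$ starting at $N$ is zero. This is at most the \dfn{level} of $N$, the number of layers needed to build $N$ from $\bP$ when sums, shifts and retracts cost nothing. Bounds and exact values have been obtained for three test sets: the trivial module, the simple modules and the permutation modules~\cite{CCM,CW1,CW2}.

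Here we allow an arbitrary test module $M$, and use the test set
\[ \bP_M=\{M\otimes L\mid L\text{ is simple}\}. \]
We write $\gl_M(N)$ for the Freyd length of $N$ with respect to $\bP_M$, and call it the \dfn{$M$-ghost length}. We write $\lev_M(N)$ for the level. When $M=k$ we recover the simple ghost length of~\cite{CW2}, and when $G$ is a $p$-group we have $\bP_M=\{M\}$.

The thick subcategory theorem of Benson, Carlson and Rickard~\cite{BCR} says that $\lev_M(N)$ is finite exactly when the support varieties satisfy $V_G(N)\subseteq V_G(M)$. It gives no bound. Our main result, Theorem~\ref{th:linear}, is that there is a constant $c$, depending only on $kG$, such that
\begin{equation}\label{eq:main}
V_G(N)\subseteq V_G(M)\quad\Longrightarrow\quad \gl_M(N)\leq\lev_M(N)\leq c\,\dim_kN .
\end{equation}
The bound does not involve $M$, and its linear growth cannot be improved when $G$ has $p$-rank at least two.

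We deduce~\eqref{eq:main} from a formula for the lengths themselves. An \dfn{arc} $\alpha$ is a one-parameter family of cyclic shifted subgroups, given by an element $x_a=\sum a_i(g_i-1)$ whose coefficients lie in a valuation ring. To a module $M$ we attach an \dfn{exponent} $e_\alpha(M)$. It is infinite if the generic member of the family does not act freely on $M$. Otherwise it is the largest valuation of a non-zero elementary divisor of $x_a$ or $x_a^{p-1}$ on $M$. Let $\rho(M,N)$ be the least positive integer $n$ such that $e_\alpha(N)\leq n\,e_\alpha(M)$ for every arc. Theorem~\ref{th:formula} says that, for every non-projective $N\in\thick{\bP_M}$,
\begin{equation}\label{eq:formula}
|G|^{-1}\rho(M,N)\leq\gl_M(N)\leq\lev_M(N)\leq c\,\rho(M,N).
\end{equation}
Thus varieties decide whether $N$ can be built from $M$, and arcs decide how many steps it takes.

The closest earlier uniform bounds that we know concern singularity categories in which every non-zero object builds the residue field. Ballard, Favero and Katzarkov~\cite{BFK} bounded the generation times of all generators for an isolated hypersurface singularity, and this was extended to uniformly dominant local rings in~\cite{Ta,KT}. The stable category of a group of $p$-rank at least two has infinitely many thick ideals, and the test module $M$ in~\eqref{eq:main} may generate any of the finitely generated ones.

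Several ingredients of the proof have a history. We reduce to a polynomial ring as Carlson and Iyengar do in their proof of the thick subcategory theorem~\cite{CI}, using results of~\cite{ABIM}. The passage from tensor nilpotence to generation goes back to Hopkins, Neeman and Thomason~\cite{Nee,Th}. Working on a normalized blow-up and then splitting off the structure sheaf is the method used by Ma, McDonald, R.G.\ and Schwede for the Brian\c con--Skoda theorem~\cite{MMRS}. Over a discrete valuation ring, Sanders and Zhang~\cite{SZ} study thick ideals by comparing torsion exponents. Finally, linearity in~\eqref{eq:main} rests on an effective Nullstellensatz for complexes, modelled on Koll\'ar's use of local cohomology~\cite{Ko} and Brownawell's products of prime powers~\cite{Br}. The rank variety of $N$ is cut out by minors of degree comparable to $\dim N$, so applying those theorems to its equations would give a power of $\dim N$ that grows with the rank. We obtain a linear bound by using the whole complex.

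\medskip

Section~\ref{se:background} introduces levels, arcs and exponents, and proves the lower bound in~\eqref{eq:formula}. Section~\ref{se:poly} contains the two results about polynomial rings on which the upper bounds depend. Section~\ref{se:elementary} transfers them to elementary abelian groups, and Section~\ref{se:general} treats arbitrary finite groups.

Section~\ref{se:general} also contains the applications. If a cohomology class vanishes on $V_G(N)$, then a power of it with exponent linear in $\dim N$ acts as zero on $N$. If $k$ generates the principal block, then the simple modules can be dropped from the test set for modules in that block. In that case a single constant bounds the Freyd numbers of all test sets that generate the block, which strengthens~\cite[Theorem~4.7]{CW2}. We make no claim about the test set $\{k\}$ when it fails to generate the principal block, and our constants are too large to yield exact ghost numbers.

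\section{Background}\label{se:background}

In Section~\ref{ss:levels}, we compare ghost lengths and levels with the nilpotence exponent of a single map. In Section~\ref{ss:arcs}, we define the exponents of a module.

\subsection{Levels and ghost lengths}\label{ss:levels}

Let $\bP$ be a class of objects in a triangulated category $\sfT$. Let $\smd\bP_0$ consist of the zero objects, and let $\smd\bP_1$ consist of the retracts of finite sums of shifts of objects of $\bP$. Let $\smd\bP_n$ consist of the retracts of objects $W$ that fit into a triangle $W'\to W\to W''\to\Sigma W'$ with $W'\in\smd\bP_1$ and $W''\in\smd\bP_{n-1}$. The level of $N$ is the least $n$ with $N\in\smd\bP_n$, or $\infty$ if there is none.

We use three standard facts (see~\cite{Chr} and~\cite[Section~2]{ABIM}). A triangulated functor $U$ sends $\smd\bP_n$ into $\smd{U\bP}_n$. If $\bQ\subseteq\smd\bP_m$, then $\smd\bQ_n\subseteq\smd\bP_{mn}$. A composite of $n$ $\bP$-ghosts starting at an object of $\smd\bP_n$ is zero.

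Now suppose that $\sfT$ is tensor triangulated, with unit $\mathbf 1$.

\begin{lem}\label{le:composite}
Let $f_i\colon N_{i-1}\to N_i$, for $1\leq i\leq n$, be maps such that $f_i\otimes P=0$ for all $P\in\bP$. Then $(f_n\cdots f_1)\otimes W=0$ for all $W\in\smd\bP_n$.
\end{lem}

\begin{proof}
We may assume that $W$ lies in a triangle as above. By induction, $(f_{n-1}\cdots f_1)\otimes W''=0$, so $(f_{n-1}\cdots f_1)\otimes W$ factors through $N_{n-1}\otimes W'\to N_{n-1}\otimes W$. Now use that $f_n\otimes W'=0$.
\end{proof}

For a dualizable object $M$, complete the evaluation map to a triangle
\[ M^*\otimes M\longrightarrow\mathbf 1\xrightarrow{\ \psi_M\ }\Psi\longrightarrow\Sigma(M^*\otimes M). \]
We write $M\otimes\sfT$ for the class of objects $M\otimes W$.

\begin{lem}\label{le:psi}
The fibre of $\psi_M^{\otimes n}$ lies in $\smd{\{M\otimes M^*\otimes\Psi^{\otimes j}\mid 0\leq j<n\}}_n$. Moreover, $\psi_M^{\otimes n}\otimes N=0$ if and only if $N\in\smd{M\otimes\sfT}_n$.
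\end{lem}

\begin{proof}
The map $\psi_M^{\otimes n}$ is the composite of the maps $\psi_M\otimes\Psi^{\otimes j}$, so the first claim follows from the octahedral axiom. If $\psi_M^{\otimes n}\otimes N=0$, then $N$ is a retract of its tensor product with this fibre. Conversely, evaluation becomes a split epimorphism after tensoring with $M$. Hence $\psi_M\otimes M=0$, and Lemma~\ref{le:composite} applies.
\end{proof}

For $kG$-modules $M$ and $N$, let $t_M(N)$ be the least $n$ such that $\psi_M^{\otimes n}\otimes N=0$ in $\stmod{kG}$, or $\infty$ if there is none.

\begin{pro}\label{pr:compare}
The module $N$ lies in $\thick{\bP_M}$ if and only if $t_M(N)$ is finite, and then
\[ t_M(N)\leq\gl_M(N)\leq\lev_M(N)\leq|G|\,t_M(N). \]
\end{pro}

\begin{proof}
The radical series of a module $W$ shows that $M\otimes W\in\smd{\bP_M}_{|G|}$. So $\thick{\bP_M}$ is the thick tensor ideal generated by $M$, and Lemma~\ref{le:psi} gives the first claim and the last inequality. The middle inequality is one of the standard facts above. For any map $g\colon\Omega^i(M\otimes L)\to W$, we have
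\[ (\psi_M\otimes W)\circ g=(\Psi\otimes g)\circ(\psi_M\otimes\Omega^i(M\otimes L))=0. \]
Thus $\psi_M\otimes W$ is a $\bP_M$-ghost, and $\psi_M^{\otimes n}\otimes N$ is a composite of $n$ such ghosts in $\thick{\bP_M}$. This gives the first inequality.
\end{proof}

The number $t_M(N)$ and the condition $V_G(N)\subseteq V_G(M)$ are unchanged by extending the field. In proving~\eqref{eq:main} and~\eqref{eq:formula} we may therefore assume that $k$ is algebraically closed, and we do so until Section~\ref{se:general}. Over other fields, the exponents below are defined after extending scalars.

\subsection{Arcs and exponents}\label{ss:arcs}

Let $\bK$ be an algebraic closure of $k((s))$. Let $v$ be its valuation, with $v(s)=1$, and let $\fo$ be its valuation ring. The residue field of $\fo$ is $k$. For $a\in\bK^r$ we put $v(a)=\min_iv(a_i)$, and we call $a$ \dfn{unimodular} if $v(a)=0$.

Let $C$ be a $\Z/2$-graded complex of finite free $\fo$-modules. Its cycles form a direct summand. By Smith normal form, $C$ is a direct sum of shifts of $\fo$ and of complexes $C(\theta)=(\fo\xrightarrow{\theta}\fo)$ with $\theta\neq0$. The \dfn{exponent} $e(C)$ is $\infty$ if a shift of $\fo$ occurs. Otherwise it is the largest $v(\theta)$ that occurs, or $0$ if $C=0$. For $\theta\in\fo$, the following are equivalent: $v(\theta)\geq e(C)$; $\theta$ annihilates $H(C)$; and $\theta$ is null-homotopic on $C$. Hence $e$ is subadditive on triangles, and takes finite direct sums to maxima.

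\begin{de}
An \dfn{arc} $\alpha$ of $G$ consists of a non-trivial elementary abelian $p$-subgroup $E$, a basis $g_1,\dots,g_r$ of $E$, and a unimodular $a\in\fo^r$. Put $x_i=g_i-1$ and $x_a=\sum a_ix_i$, so that $x_a^p=0$. For a $kG$-module $M$, let $P_\alpha(M)$ be the $\Z/2$-graded complex with both terms $\fo\otimes_kM$ and with differentials $x_a$ and $x_a^{p-1}$. We set $e_\alpha(M)=e(P_\alpha(M))$, and
\[ \rho(M,N)=\inf\{n\in\Z_{\geq1}\mid e_\alpha(N)\leq n\,e_\alpha(M)\text{ for all arcs }\alpha\}. \]
\end{de}

\begin{lem}\label{le:lower}
If $N$ is not projective, then $\rho(M,N)\leq|G|\,t_M(N)$.
\end{lem}

\begin{proof}
The functor $P_\alpha$ is exact. It sends projectives to acyclic complexes, because $\fo E$ is free over $\fo[x_a]/(x_a^p)$. So $e_\alpha$ is a stable invariant, is unchanged by $\Omega$, and is subadditive on triangles. For any module $W$, the restriction $W\down_E$ has a filtration of length at most $|G|$ on whose quotients $E$ acts trivially. Therefore $e_\alpha(M\otimes W)\leq|G|\,e_\alpha(M)$. The result follows from Lemma~\ref{le:psi}.
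\end{proof}

\section{Complexes over a polynomial ring}\label{se:poly}

After some preliminaries, we show in Section~\ref{ss:nilpotence} that maps which vanish along all arcs are uniformly nilpotent. In Section~\ref{ss:null}, we bound the exponents of a complex linearly in terms of its rank.

\subsection{Supports and exponents}

Let $S=k[u_1,\dots,u_r]$, with $r\geq1$, regarded as a dg algebra with zero differential and with each $u_i$ in cohomological degree $2$. By a \dfn{finite complex} we mean a dg $S$-module with a finite filtration whose quotients are shifts of $S$. Finite complexes are compact in the derived category $\sfD(S)$, and maps between them in $\sfD(S)$ are homotopy classes of chain maps. They are closed under cones, duals and tensor products. Each lies in $\smd S_{r+1}$, since its $S$-level exceeds the projective dimension of its cohomology by at most one~\cite[Section~5]{ABIM}.

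Let $X=\mathrm{Proj}\,S=\mathbf P^{r-1}$. A finite complex $F$ gives an unbounded complex $\cF$ of vector bundles on $X$, where $\cF^i$ is the sheaf associated to $\bigoplus_jF^{i+2j}$. If $F$ has a homogeneous basis $f_1,\dots,f_D$, then
\begin{equation}\label{eq:sheaf}
\cF^i=\bigoplus_{|f_l|\equiv i\bmod 2}\cO_X\big((i-|f_l|)/2\big).
\end{equation}
The cohomology sheaves satisfy $\cH^{i+2}\cong\cH^i(1)$. We write $Z(F)\subseteq X$ for the union of their supports. Hypercohomology is computed by \v Cech complexes of finite affine covers, so unboundedness causes no difficulty.

\begin{lem}\label{le:basechange}
Let $R$ be a regular ring of dimension less than $r$, and let $C$ be a complex of free $R$-modules. If $g\in R$ annihilates $H(C)$, then $g^r$ annihilates $H(C\otimes_RB)$ for every $R$-module $B$.
\end{lem}

\begin{proof}
Choose a projective resolution $Q$ of $B$ with at most $r$ terms. Then $C\otimes Q\to C\otimes B$ is a quasi-isomorphism. The complex $C\otimes Q$ has a filtration of length $r$ whose quotients have cohomology $H(C)\otimes Q_j$.
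\end{proof}

It follows that a point of $X$ lies in $Z(F)$ if and only if the fibre of $\cF$ at that point is not exact. One direction is the case $g=1$ of the lemma. For the other, a contraction of the fibre lifts to a map $h$ of the stalk, and $dh+hd$ is invertible by Nakayama's lemma.

For a unimodular $b\in\fo^r$, the substitution $u_i\mapsto b_i$ turns $F$ into a $\Z/2$-graded complex $F_b$ over $\fo$. This is the pullback of $\cF$ along the map $\Spec\,\fo\to X$ defined by $b$. We put $e_b(F)=e(F_b)$. For a closed subset $Z\subseteq X$, we measure the proximity of $b$ to $Z$ by
\[ \delta_b(Z)=\sup\{v(b-b')\mid b'\in\fo^r\text{ is unimodular and }[b']\in Z(\bK)\}, \]
with $\delta_b(\emptyset)=0$.

\begin{lem}\label{le:semicont}
We have $e_b(F)\geq\delta_b(Z(F))$.
\end{lem}

\begin{proof}
Let $b'$ be unimodular with $[b']\in Z(F)(\bK)$, and choose $\theta\in\fo$ with $v(\theta)=v(b-b')$. The complex $F_{b'}\otimes\bK$ is not exact, so a shift of $\fo$ is a summand of $F_{b'}$. Hence a shift of $\fo/\theta$ is a summand of $F_{b'}/\theta=F_b/\theta$. Any scalar that is null-homotopic on $F_b$ must annihilate $\fo/\theta$.
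\end{proof}

\subsection{Maps that vanish along arcs}\label{ss:nilpotence}

A chain map $f$ of finite complexes \dfn{vanishes along arcs} if $f_b$ is null-homotopic for every unimodular $b\in\fo^r$. We first give a form of the valuative criterion for integral dependence.

\begin{lem}\label{le:blowup}
Let $d\colon\cE'\to\cE$ be a map of vector bundles on $X$, and let $\sigma$ be a section of $\cE$. Suppose that $\sigma$ lies in the image of $d$ after pullback along every $k$-morphism $\Spec\,\fo\to X$. Then there is a birational morphism $\pi\colon Y\to X$, with $Y$ normal and projective, such that $\pi^*\sigma$ is a section of the image sheaf of $\pi^*d$.
\end{lem}

\begin{proof}
The generic kernel of $d$ defines a rational section of a Grassmann bundle over $X$. Let $Y$ be the normalization of its closure. Then $\pi^*d$ factors as
\[ \pi^*\cE'\twoheadrightarrow\cQ\xrightarrow{\ \bar d\ }\pi^*\cE, \]
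where $\cQ$ is a vector bundle and $\bar d$ is injective on fibres over a dense open set $Y^0$. Applying the hypothesis at the closed points of $Y^0$, we find that $\pi^*\sigma=\bar d\xi$ on $Y^0$ for a unique section $\xi$ of $\cQ|_{Y^0}$.

Suppose that $\xi$ has a pole along a prime divisor. Choose $\gamma\colon\Spec\,k[[s]]\to Y$ transversal to this divisor at a general point. The generic point of $\gamma$ lies in $Y^0$, and $\gamma^*\xi$ has a pole. By hypothesis, $\gamma^*\pi^*\sigma=\bar d\xi'$ for some $\xi'\in\gamma^*\cQ\otimes\fo$. Since $\bar d$ is injective over $\bK$, we have $\xi'=\gamma^*\xi$, a contradiction. As $Y$ is normal, $\xi$ extends to all of $Y$.
\end{proof}

\begin{pro}\label{pr:nilpotence}
Let $F_0\xrightarrow{f_1}F_1\to\cdots\xrightarrow{f_r}F_r$ be maps of finite complexes that vanish along arcs. Then $f=f_r\cdots f_1$ factors in $\sfD(S)$ through an object of $\thick k$.
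\end{pro}

\begin{proof}
Each $f_i$ is a cocycle of degree $0$ in the finite complex $\Hom_S(F_{i-1},F_i)$. Apply Lemma~\ref{le:blowup} to the associated complex of bundles in degrees $-1$ and $0$. The conclusion of that lemma persists under pullback, so a single $\pi\colon Y\to X$ works for all $i$. For an affine open set $U\subseteq Y$, let
\[ B_U=\bigoplus_{j\in\Z}\Gamma(U,\pi^*\cO_X(j)), \]
a graded $S$-algebra with its $j$th summand in degree $2j$. Since $U$ is affine, $f_i$ becomes a coboundary in $\Hom_S(F_{i-1},F_i)\otimes_SB_U$. Thus $f_i\otimes B_U=0$ in $\sfD(S)$.

We recall why $\cO_X\to R\pi_*\cO_Y$ has a left inverse (compare~\cite{Kov,MMRS}). Pullback of forms gives a map $\pi^*\omega_X\to\omega_Y$, and $\omega_Y$ is the lowest cohomology sheaf of $\pi^!\omega_X$. The adjoint of the composite $\pi^*\omega_X\to\pi^!\omega_X$ is a map $R\pi_*\cO_Y\otimes\omega_X\to\omega_X$. Precomposing it with the unit gives an endomorphism of $\omega_X$ that is invertible on a dense open set. This endomorphism is therefore a non-zero scalar.

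For a bounded complex $\mathcal A$ of quasi-coherent sheaves on $X$, let $R\Gamma_*(\mathcal A)\in\sfD(S)$ be the totalization of $\bigoplus_jR\Gamma(X,\mathcal A(j))$, with the $j$th summand placed in internal degree $2j$. This is a triangulated functor. Since $Y$ is projective of dimension $r-1$, it has a cover by $r$ affine open sets. The \v Cech complex of this cover shows that $R\Gamma_*(R\pi_*\cO_Y)$ lies in $\smd{\{B_U\}}_r$. So does its retract $\check C=R\Gamma_*(\cO_X)$. By Lemma~\ref{le:composite}, $f\otimes\check C=0$.

It follows that $f$ factors through $F_r\otimes\Gamma$, where $\Gamma$ is the fibre of $S\to\check C$. Now $\Gamma$ is the homotopy colimit of the duals $\Gamma_m$ of the Koszul complexes on $u_1^m,\dots,u_r^m$. Since $F_0$ is compact, $f$ factors through some $F_r\otimes\Gamma_m$. This object lies in $\thick k$, because $\Gamma_m$ does.
\end{proof}

\begin{cor}\label{co:build}
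Let $F$ and $F'$ be finite complexes, and let $n\geq1$. Suppose that $e_b(F')\leq n\,e_b(F)$ for every unimodular $b$. If $\Phi$ is a triangulated functor on $\thick S\subseteq\sfD(S)$ with $\Phi(k)=0$, then $\Phi F'\in\smd{\Phi F}_{r(r+1)n}$.
\end{cor}

\begin{proof}
Write $\psi=\psi_F$. We claim that $\psi^{\otimes n}\otimes F'$ vanishes along arcs. Fix $b$, and recall that $\psi_b\otimes F_b$ is null-homotopic.

If $e_b(F)=\infty$, then a shift of $\fo$ is a summand of $F_b$, so $\psi_b$ is null-homotopic. If $e_b(F)=0$, then $F'_b$ is contractible. Otherwise $F_b$ has a shift of $C(\theta)$ as a summand, with $v(\theta)=e_b(F)$, and so $\psi_b\otimes C(\theta)$ is null-homotopic. Since $C(\theta^n)\in\smd{C(\theta)}_n$, Lemma~\ref{le:composite} shows that $\psi_b^{\otimes n}\otimes C(\theta^n)$ is null-homotopic. Finally, $\theta^n$ is null-homotopic on $F'_b$, so $F'_b$ is a retract of $C(\theta^n)\otimes F'_b$. This proves the claim.

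The map $\psi^{\otimes rn}\otimes F'$ is thus a composite of $r$ maps that vanish along arcs. By Proposition~\ref{pr:nilpotence}, $\Phi$ sends it to zero. Hence $\Phi F'$ is a retract of the image under $\Phi$ of its fibre. By Lemma~\ref{le:psi}, this fibre is built in $rn$ steps from objects $F\otimes W$ with $W$ a finite complex, and each $F\otimes W$ lies in $\smd F_{r+1}$.
\end{proof}

\subsection{A linear Nullstellensatz}\label{ss:null}

We now prove a converse to Lemma~\ref{le:semicont}. The next lemma is a version of an estimate of Ji, Koll\'ar and Shiffman~\cite{JKS}.

\begin{lem}\label{le:distance}
Let $W\subsetneq X$ be an irreducible closed subvariety, and let $b$ be unimodular. There is a homogeneous $g\in S$ that vanishes on $W$ and satisfies $v(g(b))\leq\deg W\cdot\delta_b(W)$.
\end{lem}

\begin{proof}
Let $\hat W\subseteq\mathbf A^r$ be the affine cone. Choose a linear map $\lambda\colon\mathbf A^r\to\mathbf A^{\dim\hat W}$, defined over $k$, that is finite on $\hat W$. Its degree on $\hat W$ is $\deg W$. Let $w_1,\dots,w_m\in\hat W(\bK)$ be the points over $\lambda(b)$. They lie in $\fo^r$, by finiteness. If $v(b-w_i)>0$, then $w_i$ is unimodular, so $v(b-w_i)\leq\delta_b(W)$ for all $i$.

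Since $k$ is infinite, there is a linear form $\mu$ over $k$ with $v(\mu(b-w_i))=v(b-w_i)$ for all $i$. Let $Q(\lambda,T)$ be the minimal polynomial of $\mu|_{\hat W}$ over $k(\lambda)$. It is homogeneous, has coefficients in $k[\lambda]$, and is monic in $T$ of degree at most $\deg W$. The map $(\lambda,\mu)$ sends $\hat W$ onto the hypersurface $Q=0$, so each root of $Q(\lambda(b),T)$ is one of the $\mu(w_i)$. Put $g=Q(\lambda,\mu)$. Then $g(b)$ is a product of at most $\deg W$ factors $\mu(b-w_i)$.
\end{proof}

\begin{thm}\label{th:null}
Let $F$ be a finite complex with a basis of $D$ elements, all in degrees between $-r$ and $0$. Then, for every unimodular $b$,
\[ e_b(F)\leq C_r\,D\,\delta_b(Z(F)),\qquad\text{where }C_r=2r^2\,4^r\,r!. \]
\end{thm}

\begin{proof}
Write $Z=Z(F)$. We may assume that $Z\neq X$, since otherwise $\delta_b(Z)=\infty$. For a non-generic point $\eta\in X$, let $\fp_\eta$ be the ideal sheaf of its closure, and let $\deg\eta$ be the degree of its closure. Let $U_\eta$ be the punctured spectrum of $\cO_{X,\eta}$, and define
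\[ T^q_\eta=\im\big(H^q_\eta(\cF_\eta)\to\cH^q_\eta\big)=\ker\big(\cH^q_\eta\to H^q(U_\eta,\cF)\big), \]
where $H^q_\eta$ denotes hypercohomology with supports in the closed point. This module has finite length, and depends only on the parity of $q$ up to isomorphism. Let $\ell_\eta$ be the sum of the lengths of $T^0_\eta$ and $T^1_\eta$. If $\ell_\eta\neq0$, then $\eta$ is an associated point of $\cH^0\oplus\cH^1$. So there are only finitely many such points, and they all lie in $Z$.

\smallskip
\noindent\textbf{Step 1:} We show that
\begin{equation}\label{eq:count}
\sum_\eta\ell_\eta\deg\eta\leq 2r^2\,4^r D.
\end{equation}
Fix $j<r-1$. Let $\eta_1,\dots,\eta_m$ be the points with $\ell_\eta\neq0$ whose closures have dimension $j$. Choose a linear projection $X\dashrightarrow\mathbf P^j$ whose centre misses these closures, and let $\kappa$ be the function field of $\mathbf P^j$. The generic fibre of the projection is an affine space over $\kappa$, whose local rings are local rings of $X$. Its closure in $X_\kappa$ is a linear subspace $\Pi$. Each $\eta_i$ is a closed point of $\Pi$, with the same local ring as on $X$, and its residue field has degree $\deg\eta_i$ over $\kappa$.

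Pull $\cF$ back to $\Pi$. The composite
\[ \bigoplus_iH^q_{\eta_i}(\cF_{\eta_i})\longrightarrow H^q(\Pi,\cF)\longrightarrow\bigoplus_i\cH^q_{\eta_i} \]
is $\kappa$-linear and diagonal, and its image is $\bigoplus_iT^q_{\eta_i}$. Therefore
\[ \sum_i\mathrm{length}(T^q_{\eta_i})\deg\eta_i\leq\dim_\kappa H^q(\Pi,\cF)\leq\sum_{h=0}^{r-1}\dim_\kappa H^h(\Pi,\cF^{q-h}). \]
For $q=0,1$, equation~\eqref{eq:sheaf} shows that each $\cF^{q-h}$ here is a sum of at most $D$ line bundles, each of degree between $-r$ and $r$. Every cohomology group of such a line bundle on $\Pi$ has dimension at most $4^r$. So the right-hand side is at most $r4^rD$. Summing over $q$ and $j$ gives~\eqref{eq:count}.

\smallskip
\noindent\textbf{Step 2:} We construct an ideal that annihilates the cohomology sheaves. Put $J_0=\cO_X$, and for $1\leq m\leq r-1$ put
\[ J_m=J_{m-1}^{\,m}\prod_{\mathrm{codim}\,\eta=m}\fp_\eta^{\ell_\eta}. \]
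We claim that $J_m$ annihilates $\cH^q_\eta$ for all $q$ and all $\eta$ of codimension at most $m$. For $m=0$, this holds because $Z\neq X$.

Let $\eta$ have codimension $m\geq1$. A system of parameters gives a cover of $U_\eta$ by $m$ affine open sets. By induction, $J_{m-1}$ annihilates the cohomology sheaves of $\cF$ on $U_\eta$. The \v Cech spectral sequence has $m$ columns, so $J_{m-1}^m$ annihilates $H^q(U_\eta,\cF)$. Hence $J_{m-1}^m\cH^q_\eta\subseteq T^q_\eta$, and $T^q_\eta$ is annihilated by $\fp_\eta^{\ell_\eta}$. Since $J_m\subseteq J_{m-1}$, the claim follows. In particular, every $\cH^q$ is annihilated by
\[ J_{r-1}=\prod_\eta\fp_\eta^{m_\eta\ell_\eta},\qquad\text{where }m_\eta\leq(r-1)!. \]

\smallskip
\noindent\textbf{Step 3:} We evaluate on $b$. We may assume that $b_1$ is a unit. Let $R$ be the coordinate ring of the chart $u_1\neq0$. For each $\eta$ with $\ell_\eta\neq0$, Lemma~\ref{le:distance} gives, after dehomogenizing, an element $g_\eta\in R$ that lies in $\fp_\eta$ and satisfies $v(g_\eta(b))\leq\deg\eta\cdot\delta_b(Z)$. By Step~2, $g=\prod g_\eta^{m_\eta\ell_\eta}$ annihilates the cohomology of $\cF$ on the chart. By Lemma~\ref{le:basechange}, $g(b)^r$ annihilates $H(F_b)$. Hence
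\[ e_b(F)\leq r\,v(g(b))\leq r!\,\delta_b(Z)\sum_\eta\ell_\eta\deg\eta, \]
and~\eqref{eq:count} completes the proof.
\end{proof}

\section{Elementary abelian groups}\label{se:elementary}

In this section, $E$ is an elementary abelian $p$-group with a fixed basis $g_1,\dots,g_r$, and $A=kE=k[x_1,\dots,x_r]/(x_1^p,\dots,x_r^p)$. We write $P_a(M)$ and $e_a(M)$ for the invariants of the arc given by $a$. We attach a finite complex to each $A$-module, compare exponents, and then apply the results of Section~\ref{se:poly}.

\subsection{The complex attached to a module}

Let $K$ be the Koszul complex on $x_1,\dots,x_r$. It is the exterior algebra over $A$ on classes $y_i$ of degree $-1$, with $\partial y_i=x_i$. Let $\Lambda$ be the exterior algebra over $k$ on classes $z_i$ of degree $-1$. The map $\Lambda\to K$ sending $z_i$ to $x_i^{p-1}y_i$ is a quasi-isomorphism of dg algebras, by the K\"unneth formula.

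We use the dg form of the Bernstein--Gelfand--Gelfand correspondence~\cite[Section~7]{ABIM}. It says that $\mathrm{RHom}_\Lambda(k,-)$ is a triangulated equivalence from the derived category of dg $\Lambda$-modules with finite-dimensional cohomology to $\thick S$, and that it sends $\Lambda$ to a shift of $k$. On a finite-dimensional dg module $W$, it is given by $S\otimes_kW$ with differential $\partial+\sum u_iz_i$.

For an $A$-module $M$, we therefore put
\[ F_M=S\otimes_k(K\otimes_AM),\qquad d=\partial+\sum_iu_ix_i^{p-1}y_i. \]
Filtering by powers of the augmentation ideal of $\Lambda$ shows that $F_M$ is a finite complex. It has a basis of $2^r\dim M$ elements, in degrees between $-r$ and $0$.

Now invert the above equivalence and the equivalence given by restriction along $\Lambda\to K$. Then restrict scalars along $A\to K$, and pass to $\stmod A$, the quotient of $\sfD^b(A)$ by the perfect complexes~\cite{Ric}. This gives a triangulated functor
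\[ \Phi\colon\thick S\longrightarrow\stmod A\qquad\text{with}\qquad\Phi(F_M)\cong K\otimes_AM. \]
Since $K$ is perfect over $A$, we have $\Phi(k)=0$.

The Koszul complex on $x_i^p$ is built in $p$ steps from the one on $x_i$. The Koszul complex on $x_1^p,\dots,x_r^p$ is a sum of shifts of $A$, so $A\in\smd K_{p^r}$ in the homotopy category of $A$-complexes. Also, $K\in\smd A_{r+1}$. Tensoring with $M$, we obtain
\begin{equation}\label{eq:koszul}
M\in\smd{\Phi F_M}_{p^r}\qquad\text{and}\qquad\Phi F_M\in\smd M_{r+1}.
\end{equation}

\begin{lem}\label{le:exponents}
Let $a\in\fo^r$ be unimodular, and let $b=(a_1^p,\dots,a_r^p)$. Then
\[ e_b(F_M)\leq r\,e_a(M)\qquad\text{and}\qquad e_a(M)\leq p^{r-1}e_b(F_M). \]
\end{lem}

\begin{proof}
The complex $(F_M)_b$ is $\fo\otimes(K\otimes_AM)$ with differential $\partial+w$, where $w=\sum b_ix_i^{p-1}y_i$. Put $y_a=\sum a_iy_i$ and $w'=x_a^{p-1}y_a$. In the Koszul complex of the polynomial ring $\fo[x_1,\dots,x_r]$, we have $\partial w=x_a^p=\partial w'$. That complex is exact in negative degrees, so $w-w'=\partial\omega$ for some $\omega=\sum_{i<j}h_{ij}y_iy_j$. The even unit $U=\prod_{i<j}(1+h_{ij}y_iy_j)$ satisfies $\partial U=(\partial\omega)U$. Hence $(\partial+w')U=U(\partial+w)$, and we may replace $w$ by $w'$.

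We may assume that $a_1$ is a unit. In the basis $y_a,y_2,\dots,y_r$, the complex with differential $\partial+w'$ is the tensor product of $P_a(M)$ with the Koszul complex on $x_2,\dots,x_r$. It is therefore built from $P_a(M)$ in $r$ steps. Conversely, by the argument for~\eqref{eq:koszul}, it builds $P_a(M)$ in $p^{r-1}$ steps. Both inequalities follow from the subadditivity of $e$.
\end{proof}

Recall that the \dfn{rank variety} of $M$ consists of $0$ and the non-zero $a\in k^r$ such that $M$ is not free over $k[x_a]/(x_a^p)$. For non-zero $a\in k^r$, this condition is equivalent to $e_a(M)=\infty$. So Lemma~\ref{le:exponents} shows that the closed points of $Z(F_M)$ are the points $[a_1^p:\dots:a_r^p]$ with $a\neq0$ in the rank variety.

\subsection{Levels for elementary abelian groups}

\begin{thm}\label{th:elementary}
There is a constant $c_E$ such that the following hold for all $kE$-modules $M$ and $N$.
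\begin{enumerate}
\item If $n\geq1$ and $e_a(N)\leq n\,e_a(M)$ for every unimodular $a$, then $N\in\smd M_{c_En}$.
\item If $N\neq0$ and the rank variety of $N$ is contained in that of $M$, then
\[ e_a(N)\leq c_E\dim N\cdot e_a(M)\qquad\text{for every unimodular }a. \]
\end{enumerate}
\end{thm}

\begin{proof}
(1) Every unimodular $b$ has the form $(a_1^p,\dots,a_r^p)$, since $\bK$ is algebraically closed. By Lemma~\ref{le:exponents}, $e_b(F_N)\leq rp^{r-1}n\,e_b(F_M)$ for all $b$. Corollary~\ref{co:build} shows that $\Phi F_N$ has level at most $r^2(r+1)p^{r-1}n$ with respect to $\Phi F_M$. By~\eqref{eq:koszul}, $N$ has level at most $r^2(r+1)^2p^{2r-1}n$ with respect to $M$.

(2) We have $Z(F_N)\subseteq Z(F_M)$. Theorem~\ref{th:null} and Lemma~\ref{le:semicont} give
\[ e_b(F_N)\leq C_r2^r\dim N\cdot\delta_b(Z(F_N))\leq C_r2^r\dim N\cdot e_b(F_M). \]
By Lemma~\ref{le:exponents}, $e_a(N)\leq rp^{r-1}C_r2^r\dim N\cdot e_a(M)$.
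\end{proof}

\section{Arbitrary finite groups}\label{se:general}

We return to a finite group $G$ and any field $k$ of characteristic $p$ dividing $|G|$. In Section~\ref{ss:main}, we prove the main theorems. In Section~\ref{ss:block}, we remove the simple modules from the test set when $k$ generates the principal block. In Section~\ref{ss:sharp}, we show that linear growth occurs. The constant $c$ depends only on $kG$, and may change from one statement to the next.

\subsection{The main theorems}\label{ss:main}

\begin{thm}\label{th:formula}
There is a constant $c$ with the following property. For all $kG$-modules $M$ and $N$, with $N$ not projective, $N$ lies in $\thick{\bP_M}$ if and only if $\rho(M,N)$ is finite, and then
\[ |G|^{-1}\rho(M,N)\leq\gl_M(N)\leq\lev_M(N)\leq c\,\rho(M,N). \]
\end{thm}

\begin{proof}
By Proposition~\ref{pr:compare} and Lemma~\ref{le:lower}, it suffices to bound $t_M(N)$ by a constant multiple of $n=\rho(M,N)$, assuming that $n$ is finite. For this we may take $k$ to be algebraically closed.

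Carlson's theorem~\cite{Ca00} provides a module $V$ such that $k\oplus V$ has a finite filtration whose quotients are modules $W_i\up_{E_i}^G$, for $1\leq i\leq\nu$, with each $E_i$ an elementary abelian $p$-subgroup. Let $c'$ be the largest of the constants $c_E$, over the non-trivial elementary abelian $p$-subgroups of $G$. By Theorem~\ref{th:elementary}(1), $N\down_{E_i}\in\smd{M\down_{E_i}}_{c'n}$; this is also true, trivially, when $E_i=1$. Tensoring with $W_i$ and inducing, we get
\[ N\otimes W_i\up^G\in\smd{M\otimes W_i\up^G}_{c'n}. \]
Since $N$ is a retract of $N\otimes(k\oplus V)$, Lemma~\ref{le:psi} gives $t_M(N)\leq\nu c'n$.
\end{proof}

\begin{thm}\label{th:linear}
There is a constant $c$ such that, for all $kG$-modules $M$ and $N$ with $V_G(N)\subseteq V_G(M)$,
\[ \gl_M(N)\leq\lev_M(N)\leq c\,\dim_kN. \]
If $V_G(M)=V_G(k)$, then $\lev_M(N)\leq c$ for every $N$.
\end{thm}

\begin{proof}
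We may assume that $N$ is not projective. Extend scalars to an algebraic closure, and let $E$ be a non-trivial elementary abelian $p$-subgroup. By the theorems of Avrunin and Scott~\cite{AS}, $V_E(M\down_E)$ is the preimage of $V_G(M)$, and it is identified with the rank variety in a way that does not depend on $M$. So the rank variety of $N\down_E$ is contained in that of $M\down_E$, for every choice of basis. Theorem~\ref{th:elementary}(2) gives $\rho(M,N)\leq c'\dim N$, and the first claim follows from Theorem~\ref{th:formula}.

If $V_G(M)=V_G(k)$, then $Z(F_{M\down_E})=X$ for each $E$. By Lemmas~\ref{le:semicont} and~\ref{le:exponents}, every exponent of $M$ is infinite. Hence $\rho(M,N)=1$.
\end{proof}

As a first consequence, we obtain an effective Nullstellensatz for the action of group cohomology. The exponent does not depend on the degree of the class.

\begin{cor}
There is a constant $c$ such that, if $\zeta\in H^*(G,k)$ is homogeneous of positive degree and vanishes on $V_G(N)$, then $\zeta^m$ annihilates $\widehat{\mathrm{Ext}}{}^*_{kG}(N,N)$ for all $m\geq c\dim_kN$.
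\end{cor}

\begin{proof}
Let $M$ be the cone of the stable map representing $\zeta$. Then $V_G(M)$ is the zero locus of $\zeta$~\cite[Section~5.9]{BenII}, and $\zeta^2\otimes M=0$. By Lemma~\ref{le:composite}, $\zeta^{2n}\otimes N=0$ for $n=\lev_M(N)$. Now apply Theorem~\ref{th:linear}.
\end{proof}

\subsection{Test modules in the principal block}\label{ss:block}

Let $B_0$ be the principal block of $kG$. Benson~\cite[Theorem~1.4]{Ben} proved that $\thick k=\stmod{B_0}$ if and only if every element of order $p$ has a $p$-nilpotent centralizer. This includes all $p$-groups.

\begin{thm}\label{th:block}
Suppose that $\thick k=\stmod{B_0}$. Then there is a constant $c$ such that the following hold.
\begin{enumerate}
\item For $M,N\in\stmod{B_0}$, the level of $N$ with respect to $\{M\}$ lies between $\lev_M(N)$ and $c\,\lev_M(N)$.
\item For every set $\bP$ of modules in $B_0$, each $N\in\thick\bP$ has level, and hence Freyd length, at most $c\dim_kN$ with respect to $\bP$.
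\item If $\thick\bP=\stmod{B_0}$, then $\smd\bP_c=\stmod{B_0}$. In particular, every composite of $c$ $\bP$-ghosts in $\stmod{B_0}$ is zero.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The lower bound holds because $M\in\bP_M$. Let $e_0$ be the principal block idempotent, and choose $m$ such that every simple module in $B_0$ lies in $\smd k_m$. If $L$ is such a module, then $M\otimes L\in\smd M_m$. If $L$ is a simple module in another block, then $L^*$ is not in $B_0$ either, so
\[ \hat H^*(G,M\otimes L)\cong\widehat{\mathrm{Ext}}{}^*_{kG}(L^*,M)=0. \]
In this case $e_0(M\otimes L)$ is an object of $\thick k$ with no Tate cohomology, and is therefore stably zero. Thus $e_0\bP_M\subseteq\smd M_m$. Applying $e_0$ to a construction of $N$ from $\bP_M$ gives the upper bound.

(2) Some finite subset of $\bP$ builds $N$. Let $M$ be its direct sum. Then $V_G(N)\subseteq V_G(M)$, so the claim follows from (1) and Theorem~\ref{th:linear}.

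(3) Some finite direct sum $M$ of objects of $\bP$ builds $k$, so $V_G(M)=V_G(k)$. Use (1) and the last statement of Theorem~\ref{th:linear}.
\end{proof}

In the language of~\cite{BFK}, part (3) says that $\stmod{B_0}$ has finite Orlov spectrum. The hypothesis is necessary for part (1). Without it, the module $M=k$ has $\lev_M(N)$ finite for all $N$, but does not build the principal block.

\subsection{Optimality of the linear bound}\label{ss:sharp}

When $G$ has $p$-rank one, every non-projective module has variety $V_G(k)$. So all finite values of $\lev_M(N)$ are bounded by a single constant. In every other case, the order of growth in Theorem~\ref{th:linear} is attained, even with $M$ fixed.

\begin{pro}
Suppose that $G$ has $p$-rank at least two. Then there are a module $M$, modules $N_n\in\thick M$ of dimension $n|G|/p$, and a constant $\epsilon>0$, such that $\gl_M(N_n)\geq\epsilon n$ for all $n\geq1$.
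\end{pro}

\begin{proof}
Let $E=\langle g_1,g_2\rangle$ be an elementary abelian subgroup of rank two, and let $M=k\up_{\langle g_1\rangle}^G$. Let $N'_n=k[x,t]/(x^p,t^n)$, where $g_1-1$ acts as $tx$ and $g_2-1$ acts as $x$. Put $N_n=N'_n\up^G$. The filtration by powers of $t$ shows that $N_n\in\smd M_n$.

Consider the arc $\alpha$ given by $a=(1,s)$. The element $x_a$ acts on $\fo\otimes N'_n$ as $(t+s)x$, so
\[ \ker x_a/\im\,x_a^{p-1}\cong\fo[t]/(t^n,(t+s)^{p-1}). \]
This module maps onto $\fo/s^n$. Since $N'_n$ is a summand of $N_n\down_E$, we get $e_\alpha(N_n)\geq n$.

On the other hand, $M\down_E$ is a sum of permutation modules $k[E/E']$ with $|E'|\leq p$. The elements $1$ and $s$ are linearly independent over $\mathbb F_p$, so each $\bK[E/E']$ is free over $\bK[x_a]/(x_a^p)$. Hence $e_\alpha(M)$ is finite, and Theorem~\ref{th:formula} gives $\gl_M(N_n)\geq n/(|G|\,e_\alpha(M))$.
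\end{proof}

\end{document}
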